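\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Heisenberg scaling of SU(1,1) matter wave interferometry in a ring cavity with all momentum orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavity-mediated pair creation can turn a Bose-Einstein condensate into an SU(1,1) interferometer for the recoil frequency. The existing proposal keeps three momentum modes and reaches, numerically and without loss, a gain of 24.6 dB for $N=10^4$ atoms. Here we replace its continuous drive by two short pump pulses of opposite cavity detuning. We solve this interferometer exactly for every $N$, with all momentum orders and with photon leakage. The ideal SU(1,1) sensitivity survives depletion of the condensate, and a momentum image approaches the Heisenberg limit to within 3 dB. For $N=10^4$, and with photon leakage included, the gain is at least 30.7 dB at the kinetic energy spread available to three modes, and 39.3 dB at twice that spread. With free space scattering at cooperativity $C$, a seeded version keeps Heisenberg scaling for short dark times and has a gain above $\sqrt{NC}/5$ for arbitrarily long ones.
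\end{abstract}

\maketitle

Cold atoms that scatter laser light into a resonator can order themselves into a density grating. This self-organization has become a standard setting for long-range interacting quantum matter \cite{ritsch13,mivehvar21}. In a ring cavity the position of the grating is free, and the light-mediated interaction conserves the total atomic momentum \cite{mivehvar18,schuster20}.

The same interaction entangles the atomic motion. It creates correlated pairs of atoms with opposite momenta \cite{kresic23,finger24}, and it can squeeze a pair of momentum states \cite{shankar19,wilson24}. For the latter, Wilson \textit{et al.} predict a metrological gain of about $(NC)^{1/3}/3$, where $N$ is the atom number and $C$ the single-atom cooperativity \cite{wilson24}. These schemes are designed around a few momentum states, and population of the others counts as an error.

Pair creation is the resource of SU(1,1) interferometry. With $\bar n$ quanta in the side modes, the ideal phase uncertainty is $[\bar n(\bar n+2)]^{-1/2}$ \cite{yurke86}. In a spinor condensate this law requires $\bar n\ll N$, because pair creation depletes the pump mode \cite{gabbrielli15,linnemann16,szigeti17}. Liu \textit{et al.} went beyond this regime by using the approximate return of the nonlinear dynamics \cite{liu22}. Kre\v{s}i\'c and Ackemann carried that idea over to momentum states in a ring cavity \cite{KA}. Their simulations of a lossless three-mode model give at best 24.6 dB for $N=10^4$, which is 15.4 dB short of the Heisenberg limit. They left open the effect of higher momentum orders and of photon decay on the sensitivity.

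In this Article, we show that a pulsed version of the ring cavity interferometer is exactly solvable with both effects included, and that it is more sensitive. Its uncertainty is $\Delta\phi\simeq1/\bar n$ even for $\bar n\gg N$, so the depletion limit is absent. We then add free space scattering, and finally treat pulses of finite length. All results are analytical.

Several ingredients are borrowed. Readout by reversing an interaction is the echo of Refs.~\cite{davis16,macri16}, realized for spins by switching a cavity detuning \cite{colombo22,colombo26}. Unequal amplifier gains and coherent seeds are known tools of SU(1,1) interferometry \cite{manceau17,plick10,szigeti17}. Opposite lattice kicks separated by a Talbot time have been used to measure the recoil of independent atoms \cite{mcdowall09,talukdar10}, and interacting kicked rotors are known to become entangled at such resonances \cite{paul24,zhou26}. To our knowledge, the many-body interferometer below and its solution are new.

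The setup is that of Ref.~\cite{KA}: a condensate at rest, free to move along the cavity axis and pumped from the side. We measure positions $x_j$ in units of the inverse cavity wavenumber $1/k_c$ and momenta $p_j$ in units of $\hbar k_c$, and define
\begin{equation}
Z=\sum_{j=1}^N e^{ix_j},\qquad V=|Z|^2,\qquad K=\sum_{j=1}^Np_j^2 .
\end{equation}
With $\hbar=1$ the Hamiltonian is \cite{mivehvar18,KA}
\begin{align}\label{eq:H}
H={}&\omega_RK-\bar\Delta_c(a_+^\dagger a_++a_-^\dagger a_-)\nonumber\\
&+\big[\eta(t)(a_+^\dagger Z^*+a_-^\dagger Z)+\text{H.c.}\big].
\end{align}
Here $\omega_R$ is the recoil frequency, $\eta$ the pump rate and $\bar\Delta_c$ the detuning from the dressed cavity. The running waves $a_\pm$ have amplitude decay rate $\kappa$. As in Ref.~\cite{KA}, we omit collisions, the trap, transverse recoil and direct scattering between the two cavity modes. We do not truncate the momenta.

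Consider first a pulse so short that the atoms do not move during it (the Raman-Nath limit). The pulse can be shaped to leave the cavity exactly empty. Its effect on the atoms is then (Appendix A)
\begin{equation}\label{eq:channel}
\rho(x,x')\to\rho(x,x')\,e^{-i\theta[V(x)-V(x')]-\lambda|Z(x)-Z(x')|^2}.
\end{equation}
The pulse area $\theta$ has the sign of $\bar\Delta_c$, and $\lambda=|\theta|\kappa/|\bar\Delta_c|$. This map commutes with $Z$. The grating that drives pair creation is therefore unchanged while the zero-momentum mode empties, which is why depletion plays no role.

The interferometer consists of a pulse of area $\theta>0$, a dark time $\tau$, and a pulse of area $-\theta'=-(\theta-\delta)$ at the opposite detuning. The dark time applies $e^{-i\phi K/2}$, where $\phi=2\omega_R\tau$ is the phase of Ref.~\cite{KA}. We operate at a Talbot revival, $\phi=4\pi M$ with integer $M\ge0$. The signal is $K$, obtained from a momentum image by weighting the population of order $n$ with $n^2$. For three modes $K=N-N_0$, so this extends the readout of Ref.~\cite{KA}. The sensitivity is
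\begin{equation}
\Delta\phi=\frac{\Delta K}{|d\langle K\rangle/d\phi|}.
\end{equation}

We use two measures of gain,
\begin{equation}\label{eq:gains}
\mathcal G_0=\frac{4}{N\Delta\phi^2},\qquad
\mathcal G=\frac{1}{N\sigma^2\Delta\phi^2},
\end{equation}
where $\sigma^2$ is the variance of $p_j^2$ for one atom during the dark time. The first is the gain of Ref.~\cite{KA}. The second gives no credit for merely using larger momenta. Indeed, the quantum Fisher information is convex, additive and at most $(\Delta K)^2$ \cite{pezze18}. Hence separable states obey $\mathcal G\le1$, and all states obey the Heisenberg limit $\mathcal G\le N$. Three modes allow $\sigma^2\le1/4$, and the two measures coincide at $\sigma^2=1/4$.

The first pulse coherently creates $\bar n=2\theta^2N(N-1)$ recoil energies. For $\kappa=0$, the quantum Fisher information of the resulting state is exactly (Appendix B)
\begin{equation}\label{eq:QFI}
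F_Q=\bar n\,(c_N\bar n+2),\qquad c_N=1-\frac{2N-3}{N(N-1)} .
\end{equation}
This is the ideal SU(1,1) law, up to a relative correction of order $1/N$ that is uniform in $\bar n$.

The output can also be evaluated for any $\kappa$. Let $\lambda_{1,2}$ belong to the two pulses. Let $m=2\delta^2N(N-1)$ be the energy left by their imbalance, and $\nu=2N(\lambda_1+\lambda_2)$ the mean number of lost photons. At a revival, $\langle K\rangle=m+\nu$ and
\begin{align}
(\Delta K)^2&=c_Nm^2+2m(1+\nu)+\nu+(1+1/N)\nu^2,\label{eq:var}\\
\frac{d\langle K\rangle}{d\phi}&=4\theta'N(N-1)\big[(N-2)\theta\delta+\lambda_1\big].\label{eq:slope}
\end{align}
These formulas hold for all $N$ and all pulse areas. To optimize them for $N\ge3$, set
\begin{equation}\label{eq:choice}
\bar\nu=\frac{\kappa}{|\bar\Delta_c|}\sqrt{\frac{8\bar nN}{N-1}},\qquad m=\sqrt{\bar\nu(1+\bar\nu)},
\end{equation}
with $\delta>0$. Whenever $m<\bar n$, we obtain our main result,
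\begin{equation}\label{eq:main}
\Delta\phi^2\le\frac{N^2-1}{(N-2)^2}\;\frac{1+\bar\nu+m}{\bar n\,(\sqrt{\bar n}-\sqrt m)^2}.
\end{equation}
Detection noise of variance $\sigma_d^2$ is covered by adding $\sigma_d^2$ under the root that defines $m$. The single-atom variance obeys
\begin{equation}\label{eq:sigma}
\sigma^2\le\mu+2\mu^2,\qquad \mu=\langle p_j^2\rangle=\frac{\bar n+\bar\nu/2}{N}.
\end{equation}

For $\kappa=0$ and $\delta\to0$, Eqs.~(\ref{eq:var}) and (\ref{eq:slope}) give
\begin{equation}\label{eq:lossless}
\Delta\phi=\frac{\sqrt{N(N-1)}}{(N-2)\,\bar n},\qquad
\mathcal G\ge\frac{(N-2)^2}{N-1}\,\frac{\mu}{1+2\mu}.
\end{equation}
The momentum image thus saturates the Cram\'er-Rao bound set by Eq.~(\ref{eq:QFI}) when $N,\bar n\gg1$. The gain tends to $N/2$ with growing $\mu$. For large $N$ and $\mu\ge1.4$ it exceeds the optimum $N/e$ of the spin twisting echo \cite{davis16}. At fixed $\kappa/|\bar\Delta_c|>0$ and fixed $\mu$, Eq.~(\ref{eq:main}) shows that $\mathcal G$ still grows at least as $\sqrt N$.

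Table~\ref{tab} evaluates the bounds for the cavity parameters of Ref.~\cite{KA}. The first row is the like-for-like comparison, since its bound on $\sigma^2$ is $1/4$. It improves on 24.6 dB by 6 dB at the nominal linewidth, and it remains above that value for a cavity that is a hundred times lossier. Values of $\mathcal G_0$ above 40 dB lie beyond the Heisenberg limit of any three-mode scheme. They are possible because $\sigma^2>1/4$.

\begin{table}
\caption{Lower bounds on $\mathcal G_0$ and, in brackets, on $\mathcal G$, in dB, from Eqs.~(\ref{eq:choice})--(\ref{eq:sigma}). Here $N=10^4$ and $|\bar\Delta_c|=10^9\,\mathrm{s}^{-1}$, and the columns give $\kappa/2\pi$. Reference~\cite{KA} reports $\mathcal G_0=24.6$ dB at $\kappa=0$. Neither calculation includes free space scattering.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{rccc}
$\bar n$ & 14.5 kHz & 145 kHz & 1.45 MHz\\ \hline
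1830 & 30.7 (30.7) & 29.5 (29.5) & 25.4 (25.4)\\
5000 & 39.3 (33.3) & 37.7 (31.7) & 32.7 (26.7)\\
20000 & 51.1 (35.0) & 48.8 (32.8) & 42.4 (26.4)
\end{tabular}
\end{ruledtabular}
\end{table}

A large detuning suppresses photon leakage, but it increases scattering into free space. Let each atom independently scatter a Poisson number of photons, with mean $\epsilon$ per pulse. Each photon gives a recoil $u\in[-1,1]$ with the dipole density $3(1+u^2)/8$. The two losses are linked by
\begin{equation}\label{eq:C}
\epsilon\lambda=\theta^2/C,
\end{equation}
where $C$ reduces to the usual cooperativity at large detuning (Appendix C). The recoils add noise to $K$. To lift the signal above it, we take $\theta'=\theta$ and add classical standing wave kicks, $e^{-iA\Re Z}$ to the first pulse and $e^{-i(B-A)\Re Z}$ to the second.

For short dark times ($M=0$), as considered in Ref.~\cite{KA}, choose $\theta^2=1/(4N)$, $\epsilon=1/2$ and $A=B=\sqrt2$. At any fixed $C$ and for sufficiently large $N$,
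\begin{equation}\label{eq:short}
\Delta\phi\le\frac2N\sqrt{1+\frac1C},\qquad \mathcal G\ge\frac{N}{24}\,\frac{C}{1+C}.
\end{equation}
Heisenberg scaling therefore survives both loss channels, with no detection of the lost light. The reason is that a recoil changes the momentum of an atom but not its position, so it leaves $Z$ intact. This is the motional counterpart of a spin echo in which scattering does not flip spins \cite{davis16,colombo22}.

A precise value of $\omega_R$ requires $M\gg1$. A scattered atom then drifts relative to the grating and is not refocused. Choose $\epsilon=(NC)^{-1/2}$, $\theta^2=\sqrt{NC}/N^2$, $A^2=1/2$ and $B=1$. At fixed $C$ and for sufficiently large $N$, uniformly in $M\ge1$,
\begin{equation}\label{eq:long}
\mathcal G_0\ge\mathcal G\ge\sqrt{NC}/5,
\end{equation}
and $\Delta\omega_R=\Delta\phi/(2\tau)$. This improves the exponent $1/3$ of Ref.~\cite{wilson24} to the value $1/2$ known for spins \cite{davis16}. The drift can in principle be cancelled by mirror pulses, as in recoil interferometers \cite{gupta02}. Given an ideal mirror for all momentum orders, the bound on $\Delta\phi$ in Eq.~(\ref{eq:short}) holds for every $M$ (Appendix C). We do not construct such a mirror.

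Two further results show that instantaneous pulses are not essential (Appendix D). Both use the adiabatically eliminated cavity, as Ref.~\cite{KA} does, but keep all momentum orders. First, take $\kappa=0$, rectangular pulses of length $t_p$, and $N\to\infty$ with $1\ll\bar n=O(N)$. If $\omega_Rt_p\sqrt{\bar n}\to0$, then motion during the pulses is compensated by a small change of the second pulse and a shift of the fringe center to some $\phi_0$. The probability that all atoms return to rest is
\begin{equation}\label{eq:fringe}
P_0(\phi)=\frac{1}{1+\bar n^2(\phi-\phi_0)^2/4}+o(1),
\end{equation}
and measuring it gives $\Delta\phi\le[1+o(1)]/\bar n$. The condition on $t_p$ means $\eta\gg\sqrt{\bar n}\,\eta_c$, where $\eta_c\propto N^{-1/2}$ is the self-organization threshold. Second, at any fixed pump rate, including the rate $1.7\eta_c$ of Ref.~\cite{KA}, each pulse can be split into $J$ short pulses one Talbot time apart. Equations~(\ref{eq:var}) and (\ref{eq:slope}) are recovered as $J\to\infty$, with photon leakage included.

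The improvement has a price. The scheme needs a switchable detuning, and either a stronger pump or a longer sequence than that of Ref.~\cite{KA}. In the first column of Table~\ref{tab}, the imbalance $\delta/\theta$ is below one percent and must be stable. Equations~(\ref{eq:short}) and (\ref{eq:long}) are established only in the Raman-Nath limit. Collisions and the finite size of the cloud, which we have not treated, will limit $M$.

To conclude, we have solved a pulsed SU(1,1) matter wave interferometer in a ring cavity without truncating the atomic momenta. The higher orders remove the depletion limit and bring the sensitivity to within 3 dB of the Heisenberg limit. The cost of photon leakage is given in closed form, and a gain that grows with $N$ remains at any cooperativity. A joint treatment of finite pulses and free space scattering, and the design of a broadband mirror, are left for future work.

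\section{Appendix A}

We first derive Eq.~(\ref{eq:channel}). Without $\omega_RK$, the positions are conserved and each cavity mode is a damped oscillator with a classical source. Choose a smooth real function $f(t)$ that vanishes at both ends of the pulse, and set
\begin{equation}
\eta=i\dot f+(\bar\Delta_c+i\kappa)f .
\end{equation}
Then $\dot f=(i\bar\Delta_c-\kappa)f-i\eta$. Write $Z=Z(x)$ and $Z'=Z(x')$. The $(x,x')$ block of the density matrix is proportional to the coherent state dyad $|fZ^*,fZ\rangle\langle fZ'^*,fZ'|$, which returns to the vacuum. The dissipator and the detuning term preserve the trace $\rho(x,x')$ of this block. The source terms give
\begin{align}
\partial_t\ln\rho(x,x')={}&-2i\Re(\eta f)\,(|Z|^2-|Z'|^2)\nonumber\\
&-2\Im(\eta f)\,|Z-Z'|^2 .
\end{align}
Integration yields Eq.~(\ref{eq:channel}) with $\theta=2\bar\Delta_c\int f^2dt$ and $\lambda=2\kappa\int f^2dt$. The mean number of lost photons is $4\kappa\langle V\rangle\int f^2dt=2N\lambda$.

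The damping factor is the average of $e^{-i\Re[\xi^*(Z-Z')]}$ over a circular complex Gaussian $\xi$ with $\E|\xi|^2=4\lambda$. Photon leakage is thus a random standing wave kick. Free space scattering multiplies the wave function by $e^{iu_jx_j}$, where $u_j$ is the total recoil of atom $j$ in the pulse. For given noise, each pulse is therefore a phase factor. From now on $\E$ averages over the noise and over independent, uniform $x_j$.

An atom with recoil $u_j$ has momenta $n+u_j$ with integer $n$. On these states, $e^{-2\pi iMp_j^2}$ is a translation by $4\pi Mu_j$, up to a phase. Put
\begin{equation}
z_j=e^{ix_j},\quad w_j=z_je^{4\pi iMu_j},\quad W=\sum\nolimits_jw_j,
\end{equation}
and $Z_2=\sum_jz_j^2$, $W_2=\sum_jw_j^2$. The phase gradients imprinted by the two pulses are
\begin{align}
P_j&=\Im(\alpha^*z_j)+u_j, &\alpha&=2\theta Z+A+\xi_1,\nonumber\\
Q_j&=\Im(\beta^*w_j)+u_j', &\beta&=-2\theta'W+B-A+\xi_2 .
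\end{align}
At a revival, the output $\psi$ has unit modulus and phase gradient $F=P+Q$. Hence $K\psi=(|F|^2-i\nabla\!\cdot\! F)\psi$, and
\begin{equation}\label{eq:mom}
\langle K\rangle=\E|F|^2,\quad(\Delta K)^2=\Var|F|^2+\E(\nabla\!\cdot\!F)^2 .
\end{equation}

Before the second pulse, the measured operator is $K'=\sum_j(p_j+Q_j)^2$, and $d\langle K\rangle/d\phi=\frac i2\langle[K,K']\rangle$. We have
\begin{equation}
i[K,K']=\sum_{jk}\big\{p_j+Q_j,\{p_k,\partial_kQ_j\}\big\}.
\end{equation}
On the state at that time, $p_k$ acts as multiplication by $P_k$. The term with $\partial_k^2Q_j$ is imaginary and drops out of the anticommutator, so
\begin{equation}\label{eq:gslope}
\frac{d\langle K\rangle}{d\phi}=2\,\E\sum_{jk}F_j\,(\partial_kQ_j)\,P_k .
\end{equation}

\section{Appendix B}

Here $A=B=u_j=u_j'=0$. Let $L=N(N-1)$, $x_{jk}=x_j-x_k$, and $v=V-N=\sum_{j\ne k}\cos x_{jk}$. Then $\nabla^2V=-2v$, $\E v^2=L$ and $\partial_jV=-2\sum_{k\ne j}\sin x_{jk}$. Expanding the squares in $D=|\nabla V|^2$ gives
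\begin{align}
D={}&2L+2(N-2)v-2\sum_{j\ne k}\cos2x_{jk}\nonumber\\
&-2\sum_{j,k,l\ \mathrm{distinct}}\cos(x_{jk}+x_{jl}).
\end{align}
The three sums are orthogonal, with mean squares $L$, $L$ and $(N-2)L$. Therefore
\begin{equation}\label{eq:D}
\E D=2L,\quad \Var D=4c_NL^2,\quad \E(vD)=2(N-2)L .
\end{equation}
Apply Eq.~(\ref{eq:mom}) to one lossless pulse, $F=-\theta\nabla V$. This gives $\langle K\rangle=\bar n$ and $(\Delta K)^2=c_N\bar n^2+2\bar n$. For a pure state and the generator $K/2$, this variance is $F_Q$, which proves Eq.~(\ref{eq:QFI}).

For the full sequence, let $h_i=\Re(\xi_i^*Z)$, $h=h_1+h_2$, $\xi=\xi_1+\xi_2$ and $\Lambda=\lambda_1+\lambda_2$. Then
\begin{equation}
|F|^2=\delta^2D+2\delta\,\nabla V\!\cdot\!\nabla h+|\nabla h|^2 .
\end{equation}
The three terms are uncorrelated, because the second is odd in $\xi$ and the $\xi$ average of the third is the constant $2N\Lambda=\nu$. The first has mean $m$ and variance $c_Nm^2$. For the second, we use the $\xi$ average
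\begin{equation}\label{eq:hh}
\E_\xi\,\partial_jh\,\partial_kh=2\Lambda\cos x_{jk}.
\end{equation}
Its variance is then $8\delta^2\Lambda\,\E|\sum_jz_j\partial_jV|^2$. The sum equals $i[\sum_{j\neq k}z_j^2z_k^*-(N-1)Z]$ and has mean square $NL$, so this variance is $2m\nu$. The third term equals $[N|\xi|^2-\Re(\xi^{*2}Z_2)]/2$ and has variance $(1+1/N)\nu^2$. Finally, $\nabla\!\cdot\!F=2\delta v+h$ has mean square $2m+\nu$. Adding the four contributions proves Eq.~(\ref{eq:var}).

Let $\mathsf H$ denote the Hessian matrix. Equation~(\ref{eq:gslope}) becomes
\begin{equation}
2\,\E\,\nabla(\delta V+h)^T\,(\theta'\mathsf HV-\mathsf Hh_2)\,\nabla(\theta V+h_1).
\end{equation}
Only terms even in both $\xi_1$ and $\xi_2$ survive, and there are three. Integration by parts gives
\begin{equation}
\E\,\nabla V^T(\mathsf HV)\nabla V=\tfrac12\E\,\nabla V\!\cdot\!\nabla D=\E(vD).
\end{equation}
Next, $\partial_j\partial_kV=2\cos x_{jk}$ for $j\ne k$ and $\E\nabla^2V=0$. With the analog of Eq.~(\ref{eq:hh}), this gives $\E\,\nabla h_1^T(\mathsf HV)\nabla h_1=2\lambda_1L$. The last term contains $\nabla|\nabla h_2|^2$, whose $\xi_2$ average vanishes. Equation~(\ref{eq:slope}) follows from Eq.~(\ref{eq:D}).

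For $0<\delta<\theta$ we have $\nu\le\bar\nu$ and $c_N\le1$. With the choice (\ref{eq:choice}),
\begin{equation}
(\Delta K)^2\le2(1+1/N)\,m\,(1+\bar\nu+m).
\end{equation}
Dropping $\lambda_1\ge0$ in Eq.~(\ref{eq:slope}), the squared slope is at least $2m\bar n(\sqrt{\bar n}-\sqrt m)^2(N-2)^2/L$. The ratio is Eq.~(\ref{eq:main}).

After the first pulse, $\langle p_1^4\rangle=\E P_1^4+\E(\partial_1P_1)^2$. Given $x_1$, the variable $P_1=2\theta\sum_{k\neq1}\sin x_{1k}+\Im(\xi_1^*z_1)$ is a sum of independent symmetric terms, each of kurtosis at most 3. Thus $\E P_1^4\le3\mu^2$. Also $\E(\partial_1P_1)^2=\E P_1^2=\bar n/N+2\lambda_1=\mu$. This proves Eq.~(\ref{eq:sigma}).

\section{Appendix C}

An atom with linewidth $\Gamma$ and cavity coupling $G_0$ scatters pump photons at the rate $\Gamma|\eta|^2/G_0^2$. For $|\bar\Delta_c|\gg\kappa,1/t_p$ we have $|\eta|^2\simeq\bar\Delta_c^2f^2$. The expressions for $\theta$ and $\lambda$ in Appendix A then give Eq.~(\ref{eq:C}) with $C=2G_0^2/(\kappa\Gamma)$. The detuning sets $\lambda/\theta$, and hence $\epsilon$.

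Below, $O(\cdot)$ for a random variable refers to every fixed $L^p$ norm as $N\to\infty$. We use H\"older's inequality and Rosenthal's inequality \cite{rosenthal70}. The latter states that $\E|\sum X_j|^p\le C_p[(\sum\E|X_j|^2)^{p/2}+\sum\E|X_j|^p]$ for independent centered $X_j$ and $p\ge2$. In particular $Z$, $Z_2$, $W$ and $W_2$ are $O(\sqrt N)$. Put
\begin{equation}
\gamma=\alpha+\beta=B+\gamma',\quad \gamma'=2\theta(Z-W)+\xi_1+\xi_2 .
\end{equation}
With $r_j=u_j+u_j'$ and $I_j=\Im[\alpha^*(z_j-w_j)]+r_j$, we have
\begin{align}
F_j&=\Im(\gamma^*w_j)+I_j,\nonumber\\
\nabla\!\cdot\!F&=\Re(\gamma^*W)+\Re[\alpha^*(Z-W)].
\end{align}

For the parameters of Eq.~(\ref{eq:short}), $W=Z$ and $I_j=r_j$. For those of Eq.~(\ref{eq:long}), only $O(\sqrt N)$ atoms scatter, and $I_j$ and $z_j-w_j$ vanish for all others. Then $Z-W=O(N^{1/4})$ and $\alpha-A=O(N^{-1/4})$. In both cases $\lambda=O(1/N)$, $\gamma'=O(N^{-1/2})$, $\alpha=O(1)$ and $\theta N\to\infty$.

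For the slope, insert $\partial_kQ_j=\delta_{jk}\Re(\beta^*w_j)+2\theta\Re(w_k^*w_j)$ into Eq.~(\ref{eq:gslope}). The diagonal part is $O(N)$. The remainder is
\begin{equation}
4\theta\,\E\Re\Big[\Big(\sum\nolimits_jF_jw_j\Big)\Big(\sum\nolimits_kP_kw_k\Big)^*\Big].
\end{equation}
For any complex $s$ we have $\sum_jz_j\Im(s^*z_j)=i(Ns-s^*Z_2)/2$, and likewise for $w_j$. The two sums are therefore $iNB/2+O(\sqrt N)$ and $iN\alpha/2+O(\sqrt N)$. Since $\E\alpha=A$,
\begin{equation}\label{eq:sslope}
d\langle K\rangle/d\phi=\theta N^2AB\,[1+o(1)].
\end{equation}

Consider the variance for $M=0$. Given $\gamma$, the $F_j^2$ are independent, with mean $|\gamma|^2/2+\E r^2$ and variance $|\gamma|^4/8+2|\gamma|^2\E r^2+\Var r^2$. Also $N^2\Var|\gamma|^2/4=NB^2\nu+\nu^2$, where $\nu=4N\lambda$. Equation~(\ref{eq:mom}) gives
\begin{equation}
\frac{(\Delta K)^2}{N}\to B^2\Big(\frac12+\nu+2\E r^2\Big)+\frac{B^4}8+\Var r^2 .
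\end{equation}
A single recoil has second and fourth moments $2/5$ and $9/35$. For $\epsilon=1/2$, the Poisson sum $r$ has $\E r^2=2/5$ and $\Var r^2=101/175$. Moreover $\nu=2/C$. With Eq.~(\ref{eq:sslope}), $N^2\Delta\phi^2\to3.677\ldots+4/C$.

In the same limit, $\alpha-A$ becomes a complex Gaussian of unit variance, independent of $z_1$. Thus $\E|\alpha|^2\to3$ and $\E|\alpha|^4\to14$. Using $\E u_1^2=1/5$ and $\E u_1^4=87/350$,
\begin{equation}
\sigma^2\to\frac{21}4+\frac95+\frac{87}{350}+\frac32-\Big(\frac{17}{10}\Big)^2<6 .
\end{equation}
This proves Eq.~(\ref{eq:short}).

For $M\ge1$, write $|F|^2=\sum_j[\Im(\gamma^*w_j)]^2+S$, where $S$ collects the terms containing $I_j$. Replacing $\gamma$ by $B$ and $\alpha$ by $A$ changes $S$ by $O(N^{1/4})$. What remains is a sum of independent terms with total variance $O(\sqrt N)$. So $S-\E S=O(N^{1/4})$. The first sum equals
\begin{equation}
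\tfrac12NB^2+NB\Re\gamma'-\tfrac12B^2\Re W_2+O(1).
\end{equation}
The noise and position distributions are invariant under a common translation, which multiplies $\gamma'$ by $e^{ic}$ and $W_2$ by $e^{2ic}$. The two fluctuating terms are therefore uncorrelated. Finally, $\nabla\!\cdot\!F=B\Re W+O(N^{1/4})$. Hence
\begin{equation}
(\Delta K)^2=NB^2\big(\tfrac12+\tfrac12N\E|\gamma'|^2+\tfrac18B^2\big)+O(N^{3/4}).
\end{equation}
A single recoil has $\E\cos(4\pi Mu)=3/(32\pi^2M^2)>0$, so $\E|z_j-w_j|^2\le2\epsilon$. It follows that
\begin{equation}
\tfrac12N\E|\gamma'|^2\le4N\lambda+4\theta^2N^2\epsilon=8 .
\end{equation}
With Eq.~(\ref{eq:sslope}), $\Delta\phi^{-2}\ge[4/69-o(1)]N\sqrt{NC}$. Also $\sigma^2\to A^2/2+A^4/8=9/32>1/4$. Since $(4/69)(32/9)>1/5$ and no estimate depends on $M$, Eq.~(\ref{eq:long}) follows.

An ideal mirror maps $|n+\bar u\rangle$ to $|-n+\bar u\rangle$ for integer $n$ and $|\bar u|\le1/2$. Applied at $\tau/2$ and at $\tau$, it replaces $(n+\bar u)^2$ by $n^2+\bar u^2$ in the phase. Then $w_j=z_j$ for every $M$. In Eq.~(\ref{eq:gslope}), $P_k$ becomes $P_k-\bar u_k$, which changes $\sum_kP_kz_k$ by $O(\sqrt N)$. The $M=0$ result for $\Delta\phi$ is thus unchanged.

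\section{Appendix D}

We now measure time in units of $1/\omega_R$. Adiabatic elimination of the cavity, which presupposes pulses longer than $1/|\bar\Delta_c|$, gives the Hamiltonian $K+gR$. Here $R=V/N$ and $g=\pm\eta^2/(2\eta_c^2)$, with $\eta_c^2=\omega_R(\bar\Delta_c^2+\kappa^2)/(4N|\bar\Delta_c|)$. Photon leakage adds the jump operators $Z$ and $Z^*$ \cite{KA}.

Take first $\kappa=0$ and $g>0$, and put $\bar n=2g^2t_p^2$ and $\epsilon_p=t_p\sqrt{\bar n}\to0$. Let $y$ solve $\ddot y=-(1+2g)y$ with $y(0)=1$ and $\dot y(0)=i$, where $g=0$ during the dark time. Define
\begin{equation}
Y=-i\dot y/y,\quad b=(Y-1)/2,\quad \chi=(e^{it}/y)\,e^{-bR}.
\end{equation}
At $t=0$, $\chi$ is the condensate at rest. From $\nabla^2R=2-2R$ and $|\nabla R|^2=2R-2\Re(Z^{*2}Z_2)/N^2$, direct substitution gives
\begin{equation}\label{eq:res}
(i\partial_t-K-gR)\chi=-2b^2N^{-2}\Re(Z^{*2}Z_2)\,\chi .
\end{equation}

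Since $e^{-2\pi iK}=1$, the dark time can be counted from a revival, with either sign. Over a pulse and a dark time of size $O(t_p+1/\bar n)$, we have $y\to1$ and $b=igt_p[1+o(1)]$. The conserved Wronskian gives $\Re Y=|y|^{-2}$, so $\Re b\to0$. Counting the nonzero terms of $\E|Z|^{2l}$ shows that $\E R^l\le l!$. Thus $\E e^{cR}\le1/(1-c)$ for $0\le c<1$, and by H\"older's inequality the residual (\ref{eq:res}) has norm $O(\bar n/\sqrt N)$. By Duhamel's formula, $\chi$ differs in norm from the true state by
\begin{equation}
O\big(\epsilon_p\sqrt{\bar n/N}+N^{-1/2}\big)\to0 .
\end{equation}

The return amplitude is $\langle\psi_2|e^{-isK}|\psi_1\rangle$, where $s=\phi/2-2\pi M$ and
\begin{equation}
|\psi_1\rangle=e^{-it_p(K+gR)}|0\rangle,\quad|\psi_2\rangle=e^{it_p(K-g'R)}|0\rangle .
\end{equation}
The construction above applies to both states. In the dark, $\zeta=(Y-1)/(Y+1)$ evolves as $\zeta e^{-2is}$. After the first pulse,
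\begin{equation}
\frac{2|\zeta_1|^2}{1-|\zeta_1|^2}=\frac{|\dot y-iy|^2}{2}=\frac{2g^2\sin^2(t_p\sqrt{1+2g})}{1+2g},
\end{equation}
which is $\bar n[1+O(\epsilon_p)]$. The same formula with $g\to-g'$ holds for $\zeta_2$. By continuity, some $g'=g[1+O(\epsilon_p)]$ makes $|\zeta_2|=|\zeta_1|$. Both $Y_1$ and $Y_2$ then equal $1+2igt_p+O(\epsilon_p\sqrt{\bar n})$, so $\zeta_1-\zeta_2=O(t_p)$. As $|\zeta_1|\to1$, a dark time $s_0=O(t_p)$ maps $\zeta_1$ exactly to $\zeta_2$.

In the dark $\dot b=-2ib(1+b)=i\bar n[1+o(1)]$. Hence $b_2^*+b_1(s)=i\bar n(s-s_0)+o(1)$ for bounded $\bar n(s-s_0)$. By the central limit theorem, $R$ tends to an exponential variable of unit mean. With the exponential moment bound,
\begin{equation}
\E\,e^{-(b_2^*+b_1)R}=\frac1{1+i\bar n(s-s_0)}+o(1),
\end{equation}
uniformly on such ranges. This proves Eq.~(\ref{eq:fringe}).

For this binary measurement, $1/\Delta\phi=2|d\arccos\sqrt{P_0}/d\phi|$. By Eq.~(\ref{eq:fringe}), $\arccos\sqrt{P_0}$ converges to $\arctan(\bar n|s-s_0|)$. Apply the mean value theorem on $c\le\bar n(s-s_0)\le2c$, with $c\to0$ sufficiently slowly. It gives an operating point with $\Delta\phi\le[1+o(1)]/\bar n$.

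For the pulse trains, fix $N$, $\eta$, $\kappa$ and the total pump time $t_0$. Use $J$ pulses of length $t_0/J$, starting at successive multiples of $2\pi$, and let $\phi$ refer to the delay between the two trains. In the interaction picture, $Z(t)=e^{itK}Ze^{-itK}$ has period $2\pi$ and norm $N$, and each of its terms shifts one momentum by one unit. The $l$th term of the Dyson series therefore has trace norm at most $c^l/l!$, with $c$ independent of $J$. It is supported on the finite-dimensional space $\sum_j|p_j|\le2l$. The series for $\langle K\rangle$, $\langle K^2\rangle$ and $d\langle K\rangle/d\phi$ thus converge uniformly in $J$. On each such space, $Z(t)\to Z$ during the pulses as $J\to\infty$. The limiting master equation has no kinetic term and integrates to Eq.~(\ref{eq:channel}), with $\theta=gt_0/N$ and $\lambda=|\theta|\kappa/|\bar\Delta_c|$. Equations~(\ref{eq:var}) and (\ref{eq:slope}) follow.

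\end{document}
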